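\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Int}{{\mathcal I}}
\newcommand{\Rc}{\check{\mathcal R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Quantum $R$ matrices for modular double]{Uniqueness and Spectral Decomposition of Quantum $R$ Matrices for modular double of $U_q(D^{(2)}_{n+1})$, $U_q(A^{(2)}_{2n})$ and $U_q(C^{(1)}_{n})$}
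\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Kuniba, Okado and Sergeev reduced the modular solution of the tetrahedron equation to integral kernels that commute with the modular double of $U_q(D^{(2)}_{n+1})$, $U_q(A^{(2)}_{2n})$ and $U_q(C^{(1)}_{n})$. We prove the converse. For every rank and every complex spectral parameter, the bounded intertwiners form a space of dimension at most one. We determine exactly when it is nonzero, and show that it is then spanned by the normalized reduced operator. We diagonalize this operator and factorize it into $4n+6$ quantum dilogarithms. The results hold at strong coupling and also for $|q|=1$, roots of unity included. In the latter regime the operator is unitary for real spectral parameter.

\section{Introduction}

Solutions of the tetrahedron equation \cite{Za}
\[
R_{1,2,4}R_{1,3,5}R_{2,3,6}R_{4,5,6}=R_{4,5,6}R_{2,3,6}R_{1,3,5}R_{1,2,4}
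\]
are a source of quantum $R$ matrices. One multiplies $n$ copies of such a solution, a 3D $R$, along an auxiliary space and closes that space with boundary vectors \cite{KS}. Two vectors are available at each end. The choices $(s,t)=(1,1),(2,2),(1,2),(2,1)$ correspond to the affine Lie algebras $\mathfrak g^{s,t}=D^{(2)}_{n+1},C^{(1)}_n,A^{(2)}_{2n},\tilde A^{(2)}_{2n}$, the last being $A^{(2)}_{2n}$ with its vertices numbered backwards.

For the Fock representation of the $q$-oscillator algebra, Kuniba and Okado \cite{KO} proved three facts about the resulting operator. It commutes with $U_q(\mathfrak g^{s,t})$, this property determines it up to normalization, and it has an explicit spectral decomposition. That theory has since been extended to superalgebras \cite{KLO}.

For the modular representation \cite{BMS}, Kuniba, Okado and Sergeev \cite{KOS} obtained integral kernels $\hat S^{s,t}(\lambda)$. Their main result \cite[Theorem 5.3]{KOS} is the analog of the first fact. Put $q=e^{\I\pi b^2}$, $\tilde q=e^{\I\pi b^{-2}}$ and $\eta=\frac12(b+b^{-1})$. Then for $0<\eta<1$ one has
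\begin{equation}\label{kos}
\Delta'(g)\hat S^{s,t}(\lambda)=\hat S^{s,t}(\lambda)\Delta(g)
\qquad\text{for } g\in U_q(\mathfrak g^{s,t})\ \text{and}\ g\in U_{\tilde q}(\mathfrak g^{3-s,3-t}).
\end{equation}
The argument there is algebraic. It does not show that the kernel defines a bounded operator, and to our knowledge the other two facts have remained open. In this paper we establish them for all $n,s,t$ and all $\eta>0$. This range adds the regime $b>0$ to that of \cite{KOS}.

Theorem \ref{th:main1} solves (\ref{kos}) in bounded operators for every $\lambda\in\C$. Set
\[
\theta_1=\tfrac{\I}{4}b,\qquad \theta_2=\tfrac{\I}{4}b^{-1}.
\]
The solutions form a line if $\im\theta_s-\eta<\im\lambda\le0$, and there is no nonzero solution otherwise. When $b^2$ is rational, the representations are periodic in $\lambda$ and the condition is read modulo the period. Theorem \ref{th:main2} identifies the solution with the reduction of the 3D $R$, including the scalar factor:
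\[
P\hat S^{s,t}(\lambda)=2\gamma(-2\lambda-\I\eta)\prod_{\iota,\iota'=\pm1}\gamma(\lambda+\iota\theta_s+\iota'\Theta_1).
\]
Here $P$ is the flip and $\gamma$ is the hyperbolic gamma function. The operator $\Theta_1$ is independent of $\lambda$ and $s$, has continuous spectrum $[0,\infty)$, and is diagonalized explicitly. We do not classify unbounded solutions of (\ref{kos}), and we neither use nor rederive the Yang--Baxter equation.

The closest earlier results concern rank one. For the modular double of $U_q(sl_2)$, the $R$ operator with spectral parameter is known as a function of the Casimir \cite{BT} and in factorized form \cite{CD}. Tensor products were decomposed by means of Kashaev's length operator \cite{Ka1,Ka2} in \cite{NT}. For $n=1$ and $b>0$, our Proposition \ref{pr:comm} is close to the decomposition for zero Casimir found by Ip and Man \cite{IM}. We also use the Baxter operator of \cite{Ka2,SS}. The operator $\Theta_1$ is modeled on the twisted primitive elements of \cite{Ko} and on their role in quantum dual pairs \cite{NUW}; see \cite{GL} for related multivariate functions attached to the modular double.

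Section \ref{sec:Uq} converts (\ref{kos}) into relations among bounded operators. Section \ref{sec:len} constructs $\Theta_1$, and Section \ref{sec:char} classifies the intertwiners. Section \ref{sec:3DR} evaluates the reduction of the 3D $R$. The facts on the quantum dilogarithm that we quote are stated in Appendix \ref{app}.

\section{Modular double and $q$-oscillator algebra}\label{sec:Uq}

\subsection{Modular representation}
Throughout $\eta>0$, so either $b>0$, or $|b|=1$ and $\re b>0$. The functions $\varphi,\gamma,\psi$ are defined in Appendix \ref{app}. A double sign inside their arguments denotes a product. For example $\gamma(x\pm y)=\gamma(x+y)\gamma(x-y)$, and $\gamma(x\pm y\pm z)$ has four factors.

Let $\sigma$ and ${\bf p}=\frac1{2\pi\I}\partial_\sigma$ act on $L^2(\R)$. The modular representation is given by
\[
p^+=\varphi(\sigma)^{-\frac12}\,{\bf p}\,\varphi(\sigma)^{\frac12},\quad
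p^-=-\varphi(\sigma)^{\frac12}\,{\bf p}\,\varphi(\sigma)^{-\frac12},\quad
{\bf a}^\pm=e^{2\pi bp^\pm},\quad \kappa=\I{\bf k}=e^{\pi b\sigma}.
\]
By (\ref{diff}), ${\bf a}^\pm$ are the operators $(1-q^{\mp1}{\bf k}^2)^{1/2}e^{\pm2\pi b{\bf p}}$ of \cite{KOS}. The dual generators have $b^{-1}$ in place of $b$. Let $\W$ be the span of the functions $e^{-\pi\sigma^2+\ell\sigma}$ with $\ell\in\C$. By (\ref{diff}), the space
\[
M=\varphi^{\frac12}\W+\varphi^{-\frac12}\W
\]
lies in the domains of ${\bf a}^\pm,\kappa^{\pm1}$ and their duals, and is stable under them. We use the bilinear pairing $\langle v'|v\rangle=\int v'v$ and write $X^T$ for the transpose. Thus $\sigma^T=\sigma$ and $(p^+)^T=p^-$.

In $N$ variables, a \emph{gauge} is a product $G=\prod_k\varphi(\sigma_k)^{\iota_k/2}$ with $\iota_k=\pm1$. A \emph{linear form} in this gauge is the conjugate by $G$ of a real linear combination of the $\sigma_k$, the ${\bf p}_k$ and $1$. The \emph{Gaussians} are the elements of $G\W^{\otimes N}\subset M^{\otimes N}$. They are dense and stable under all complex exponentials of linear forms, so they form a core for each such exponential. For linear forms write $[x,y]=\frac{\I}{2\pi}\{x,y\}$. Then
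\[
e^{2\pi\I\tau y}x\,e^{-2\pi\I\tau y}=x+\tau\{x,y\},\qquad
e^{\I\pi x^2}y\,e^{-\I\pi x^2}=y-\{x,y\}x .
\]
To commute with a self-adjoint operator will mean to commute with its bounded functions.

\subsection{Intertwiners}
Put $z=e^{-2\pi b\mu}$ with $\mu\in\C$. The representation $\rho_\mu$ of $U_q(\mathfrak g^{s,t})$ on $M^{\otimes n}$ is given by \cite[Proposition 2.1]{KOS}
\begin{alignat*}{3}
e_0&=z^s({\bf a}^+_1)^s,&\quad f_0&=z^{-s}({\bf a}^-_1)^s\kappa_1^{-s},&\quad k_0&=\kappa_1^s,\\
e_j&={\bf a}^-_j{\bf a}^+_{j+1}\kappa_j^{-1},& f_j&={\bf a}^+_j{\bf a}^-_{j+1}\kappa_{j+1}^{-1},& k_j&=\kappa_j^{-1}\kappa_{j+1}\quad(0<j<n),\\
e_n&=({\bf a}^-_n)^t\kappa_n^{-t},& f_n&=({\bf a}^+_n)^t,& k_n&=\kappa_n^{-t}.
\end{alignat*}
We have rescaled $e_i,f_i$ by constants. This does not affect (\ref{kos}), and the formulas now make sense for every $b$. The representation of $U_{\tilde q}(\mathfrak g^{3-s,3-t})$ is obtained by $(b,s,t)\mapsto(b^{-1},3-s,3-t)$. Both algebras have the coproduct
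\[
\Delta k_i=k_i\otimes k_i,\qquad \Delta e_i=1\otimes e_i+e_i\otimes k_i,\qquad \Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i .
\]
Let $\Delta_{\mu,\nu}=(\rho_\mu\otimes\rho_\nu)\Delta$ act on $\D=M^{\otimes n}\otimes M^{\otimes n}$, and put $\lambda=\mu-\nu$. For $A=P\hat S$, relation (\ref{kos}) reads $\Delta_{\nu,\mu}(g)A=A\Delta_{\mu,\nu}(g)$. We impose it on matrix elements:
\begin{equation}\label{int}
\langle\Delta_{\nu,\mu}(g)^Tv'|Av\rangle=\langle v'|A\Delta_{\mu,\nu}(g)v\rangle\qquad(v,v'\in\D).
\end{equation}
When we say that (\ref{int}) holds for $e_i$, $f_i$ or $k_i$, we always mean the generators with that name in both algebras. Let $\Int(\lambda)$ be the space of bounded operators $A$ on $L^2(\R^{2n})$ satisfying (\ref{int}) for all generators, hence for all $g$. It depends only on $\lambda$ modulo
\[
\Lambda=\{\lambda\mid e^{2\pi sb\lambda}=e^{2\pi(3-s)\lambda/b}=1\}.
\]
The group $\Lambda$ is zero unless $b^2\in\Q$.

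\subsection{Exponential form of the relations}
For real $c$, the inclusion in the next lemma is the familiar description of the sum of a Weyl pair; see for instance \cite{Vo}. At strong coupling we need it for values of $c$ that are neither real nor of modulus one.

\begin{lemma}\label{le:core}
Let $x,p$ be linear forms with $\{x,p\}=1$, let $\re c>0$ and $a\in\{c,c^{-1}\}$. Put
\[
F_a=e^{\pi a(2p+x)}+e^{\pi a(2p-x)},\qquad N_a=\gamma_c(x)e^{2\pi ap}\gamma_c(x)^{-1},
\]
where $F_a$ is defined on the intersection of the two domains. Then $F_a\subset N_a$. If $\re a\le\re a^{-1}$, the Gaussians form a core for $N_a$.
\end{lemma}

\begin{proof}
Realize $x$ as a coordinate and $p$ as $\frac1{2\pi\I}\partial_x$. The domain of $e^{2\pi ap}$ is the vector valued Hardy space of the strip $-\re a<\im x<0$. A vector $v$ is in the domain of $F_a$ when both $e^{\pm\I\pi x^2/2}v$ are in this space. On the closed strip, $1/\gamma_c$ is holomorphic and is $O(|e^{\I\pi x^2/2}|+|e^{-\I\pi x^2/2}|)$ by (\ref{asy}). Hence $v/\gamma_c$ is in the Hardy space too, and (\ref{diff}) gives
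\[
N_av=2\cosh\pi a(x-\tfrac{\I a}2)\,v(x-\I a)=F_av .
\]

Now let $\re a\le\re a^{-1}$ and let $v$ be a Gaussian. The vectors $\gamma_c(x)v$ form a core for $N_a$, so it suffices to approximate them by Gaussians in the graph norm. Since $\re a\le\re\eta_c$, the function $g_\epsilon(x)=\gamma_c(x+\I\epsilon)e^{-\epsilon x^2}$ with $\epsilon>0$ is holomorphic near the closed strip. We have $N_ae^{2\pi\I rx}=e^{2\pi ar}e^{2\pi\I rx}N_a$. Therefore the Fourier integral $g_\epsilon v=\int\hat g_\epsilon(r)e^{2\pi\I rx}v\,dr$ converges in the graph norm, and $g_\epsilon v$ lies in the closure of the Gaussians. As $\epsilon\to0$, dominated convergence gives $g_\epsilon v\to\gamma_cv$ and
\[
N_a(g_\epsilon v)=2\cosh\pi a(x-\tfrac{\I a}2)\,g_\epsilon(x-\I a)\,v(x-\I a)\longrightarrow\gamma_c(x)v(x-\I a).
\]
The domination holds because the only possible real pole of $\gamma_c(x-\I a)$ is simple and is a zero of the $\cosh$.
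\end{proof}

Let $\alpha_j,\beta_j$ be the coordinates of the two factors of $\D$. We call this pair \emph{site} $j$. On each site, with the index omitted, define
\[
m=\frac{\alpha+\beta}2,\quad d=p^+_\alpha+p^+_\beta+\frac\alpha2,\quad
\xi=p^+_\beta-p^+_\alpha-\frac\beta2,\quad h=\frac{\alpha-\beta}2,\quad y=\xi+m .
\]
Then $(m,d)$ and $(\xi,h)$ are mutually commuting pairs with $\{m,d\}=\{\xi,h\}=1$, and
\[
2p^+_\alpha=d-y,\quad 2p^+_\beta+\alpha=d+y,\quad 2p^+_\beta=d-h+\xi,\quad 2p^+_\alpha+\beta=d-h-\xi .
\]
For $0<j<n$ put $X_j=y_j+\xi_{j+1}^T$ and $Y_j=d_j+d_{j+1}^T-h_{j+1}$, so that $\{X_j,Y_j\}=2$. The last display and its transpose give
\begin{equation}\label{gens}
\begin{split}
\Delta(f_n)&=e^{\pi tb(d_n+y_n)}+e^{\pi tb(d_n-y_n)},\\
\Delta(f_j)\,e^{2\pi bm_{j+1}}&=e^{\pi b(Y_j+X_j)}+e^{\pi b(Y_j-X_j)},\\
e^{\pi sb(\mu+\nu)}\Delta_{\mu,\nu}(e_0)&=e^{\pi sb(d_1-h_1+\xi_1+\lambda)}+e^{\pi sb(d_1-h_1-\xi_1-\lambda)} .
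\end{split}
\end{equation}
For $\tau\in\R$ set
\[
U_n(\tau)=\gamma(y_n\pm\theta_t)e^{2\pi\I\tau d_n}\gamma(y_n\pm\theta_t)^{-1},\qquad
U_j(\tau)=\gamma(X_j)e^{2\pi\I\tau Y_j}\gamma(X_j)^{-1}\quad(0<j<n).
\]

\begin{proposition}\label{pr:exp}
A bounded operator $A$ satisfies (\ref{int}) for $k_1,\dots,k_n$ if and only if it commutes with $m_1,\dots,m_n$. In that case it satisfies (\ref{int}) for $k_0$, and the following hold.
\begin{enumerate}
\item For $1\le j\le n$, it satisfies (\ref{int}) for $f_j$ if and only if it commutes with all $U_j(\tau)$.
\item For real $\lambda$, it satisfies (\ref{int}) for $e_0$ if and only if $\gamma(\lambda-\xi_1\pm\theta_s)^{-1}A\,\gamma(\lambda+\xi_1\pm\theta_s)^{-1}$ commutes with $d_1-h_1$.
\item For $0\le i\le n$, it satisfies (\ref{int}) for $e_i$ if and only if $A^T$ satisfies (\ref{int}) for $f_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
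By Fuglede's theorem, a bounded operator commutes with the normal operator $e^{2\pi ap}$, $\re a>0$, exactly when it commutes with $p$. The first assertions follow, since $\Delta k_j=e^{2\pi b(m_{j+1}-m_j)}$ and $\Delta k_n=e^{-2\pi tbm_n}$ have $\D$ as a core.

The three operators (\ref{gens}) are the operators $F_c$ of Lemma \ref{le:core} with
\[
(c,x,p)=\Bigl(\frac{tb}{\sqrt2},\sqrt2y_n,\frac{d_n}{\sqrt2}\Bigr),\quad
\Bigl(b,X_j,\frac{Y_j}2\Bigr),\quad
\Bigl(\frac{sb}{\sqrt2},-\sqrt2(\xi_1+\lambda),\frac{d_1-h_1}{\sqrt2}\Bigr).
\]
Since $t(3-t)=s(3-s)=2$, their counterparts in the dual algebra are the corresponding $F_{1/c}$. The transposes are of the same form with $(-x^T,p^T)$ in place of $(x,p)$. Let a prime denote the substitution $\lambda\mapsto-\lambda$.

Assume (\ref{int}) and choose $a=c^{\pm1}$ with $\re a\le\re a^{-1}$. The core property for $N_a$ and $(N'_a)^T$ gives $AN_a\subset N'_aA$. So $\gamma_c(x')^{-1}A\gamma_c(x)$ commutes with $p$. Conversely, this commutation gives $AN_a\subset N_a'A$ for both values of $a$, and (\ref{int}) follows from $F_a\subset N_a$ and the same inclusion for the transposes. In view of (\ref{dbl}) this proves (1) and (2).

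Finally, the formulas for $\rho_\mu$ show that $\Delta_{\mu,\nu}(f_i)^T=C_i\,\Delta_{\nu,\mu}(e_ik_i^{-1})$, with a nonzero constant $C_i$ symmetric in $\mu,\nu$. This proves (3).
\end{proof}

\section{Length operator}\label{sec:len}

\subsection{One degree of freedom}
Here $\xi$ is the coordinate on $L^2(\R)$ and $h=\frac1{2\pi\I}\partial_\xi$. The following result is due to Kashaev. It is stated for all $\eta>0$ in \cite[Theorem 1]{Ka1} and proved in \cite{Ka2}; see also \cite{TF} for real $b$.

\begin{proposition}\label{pr:K}
For $v$ in the Hardy space of a strip around $\R$, put
\[
(\F v)(\theta)=\int_{\R+\I0}\psi(\xi\pm\theta)v(\xi)\,d\xi .
\]
Then $\F$ extends to a unitary map from $L^2(\R)$ onto the $L^2$ space of $\R_{>0}$ with the measure $4\sinh(2\pi b\theta)\sinh(2\pi b^{-1}\theta)\,d\theta=|\psi(2\theta)|^{-2}d\theta$.
\end{proposition}

Let $\Theta=\F^{-1}\theta\F$. It is self-adjoint with simple spectrum. We shall use that each of the families $\{\varphi(u\pm\Theta)\}_{u\in\R}$ and $\{\gamma(u\pm\theta\pm\Theta)\}_{u\in\R}$, for fixed $\theta$ with $|\im\theta|<\eta$, generates the von Neumann algebra of $\Theta$. Indeed the poles in $u$ nearest to the real axis determine the value of $\Theta$, so each family separates the points of $\R_{>0}$.

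The first part of the next lemma gives the eigenvalue of the Baxter operator of \cite{Ka2,SS}. We include a proof that covers both regimes.

\begin{lemma}\label{le:Q}
For $u\in\R$ and $f\in L^\infty(\R_{>0})$,
\begin{gather}
\varphi(u\pm\Theta)=\varphi(u+\xi)\varphi(u+h)\varphi(u-\xi),\label{Q}\\
e^{2\pi\I r\xi}f(\Theta)e^{-2\pi\I r\xi}\longrightarrow f(|\xi|)\quad\text{weakly as } r\to+\infty.\label{lim}
\end{gather}
\end{lemma}

\begin{proof}
Let $v\in\W$, and first take $0<\im u<\eta$. By (\ref{fou}), $\varphi(u+h)$ has the kernel $\hat\varphi^+(\xi'-\xi)e^{2\pi\I u(\xi'-\xi)}$. Place $\xi$ and $\xi'$ on the lines $\R+\I\epsilon$ and $\R+2\I\epsilon$ with small $\epsilon>0$. We have $\varphi(u+\xi)=\varphi(0)e^{\I\pi(u+\xi)^2/2}\psi(\I\eta-u-\xi)$. So (\ref{45}) with $(a_1,\dots,a_4)=(\theta,-\theta,\I\eta-u,\xi')$ gives
\[
\int\psi(\xi\pm\theta)\varphi(u+\xi)\hat\varphi^+(\xi'-\xi)e^{2\pi\I u(\xi'-\xi)}d\xi
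=\varphi(u\pm\theta)\frac{\psi(\xi'\pm\theta)}{\varphi(u-\xi')} .
\]
Multiply by $\varphi(u-\xi')v(\xi')$ and integrate over $\xi'$. The double integral converges absolutely, and we obtain (\ref{Q}) on $v$. Now let $\im u\to0$.

For (\ref{lim}) put $v_r=e^{-2\pi\I r\xi}v$. Moving the contour below the poles $\xi=\pm\theta$ gives
\[
(\F v_r)(\theta)=\psi(2\theta)v_r(\theta)+\psi(-2\theta)v_r(-\theta)+o(1),
\]
uniformly on any compact set $E\subset\R_{>0}$. Since $|\psi(-2\theta)|=|\psi(2\theta)|$, the Riemann--Lebesgue lemma yields
\[
\int_Ef(\theta)\frac{|(\F v_r)(\theta)|^2}{|\psi(2\theta)|^{2}}d\theta\longrightarrow\int_Ef(\theta)\bigl(|v(\theta)|^2+|v(-\theta)|^2\bigr)d\theta .
\]
The case $f=1$ and the unitarity of $\F$ show that the complement of a large $E$ contributes arbitrarily little in the limit. Polarization gives (\ref{lim}).
\end{proof}

For $m\in\R$ put $y=\xi+m$ and
\[
\zeta^+=\varphi(h+m)\,\xi\,\varphi(h+m)^{-1},\qquad
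\zeta^-=-\varphi(h-m)^{-1}\xi\,\varphi(h-m),\qquad J=\frac{\varphi(h+m)}{\varphi(h-m)} .
\]

\begin{lemma}
For $u,m\in\R$ and $|\im\theta|<\eta$,
\begin{gather}
\gamma(y\pm\theta)\,\varphi(u\pm\Theta)\,\gamma(y\pm\theta)^{-1}=\varphi(u+\zeta^+)\varphi(u+h\pm\theta)\varphi(u+\zeta^-),\label{Q2}\\
Z(m,\theta):=\gamma(\xi+m\pm\theta)^{-1}J\,\gamma(\xi-m\pm\theta)=\gamma(-m\pm\theta\pm\Theta).\label{Z}
\end{gather}
\end{lemma}

\begin{proof}
All terms are bounded and holomorphic in $\theta$, so we may take $\theta$ real. Write $h'=h+u$. Three applications of the pentagon identity (\ref{pent}) give
\begin{align*}
\gamma(y\pm\theta)\varphi(h')\gamma(y\pm\theta)^{-1}
&=\varphi(y\pm\theta)^{-1}\varphi(h'-y)\varphi(y\pm\theta)\\
&=\varphi(y-\theta)^{-1}\varphi(h'+\theta)\varphi(h'-y)\varphi(y-\theta)\\
&=\varphi(h'+y)\varphi(h'\pm\theta)\varphi(h'-y).
\end{align*}
The same identity gives $\varphi(u+\zeta^+)=\varphi(u+\xi)\varphi(h'+y)$ and $\varphi(u+\zeta^-)=\varphi(h'-y)\varphi(u-\xi)$. Together with (\ref{Q}) this proves (\ref{Q2}).

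Conjugation by $J$ carries $\zeta^\pm$ at $-m$ to $\zeta^\pm$ at $m$, and fixes $h$. By (\ref{Q2}), $Z(m,\theta)$ therefore commutes with every $\varphi(u\pm\Theta)$, so it equals some $f(\Theta)$. Conjugation by $e^{2\pi\I r\xi}$ replaces $h$ by $h-r$, and $J$ then tends strongly to $1$ as $r\to+\infty$. By (\ref{lim}) we get $f(|\xi|)=\gamma(-m\pm\theta\pm\xi)$.
\end{proof}

\subsection{The operators $\Theta_j$}
Let $\Theta_j^\circ$ be the operator $\Theta$ built from the pair $(\xi_j,h_j)$. Starting from the scalar $\Theta_{n+1}=\theta_t$, define for $j=n,\dots,1$
\begin{equation}\label{Th}
\Omega_j=\gamma(y_j\pm\Theta_{j+1}),\qquad \Theta_j=\Omega_j\Theta_j^\circ\,\Omega_j^{-1},\qquad f(\Theta_j)=\Omega_jf(\Theta_j^\circ)\Omega_j^{-1}.
\end{equation}
Here $f$ may be any bounded measurable function with values in the operators on the sites $1,\dots,j-1$. Inductively, $\Omega_j$ is a bounded invertible operator on the sites $j,\dots,n$, and it is unitary if $b>0$. It commutes with $\xi_j$, with $d_j-h_j$ and with all $m_i$.

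On a site, the inversion relation in (\ref{diff}) gives $p^-_\alpha=-Jp^+_\alpha J^{-1}$ and $p^-_\beta=J(\beta-p^+_\beta)J^{-1}$. In the same way one finds
\begin{equation}\label{zeta}
\begin{gathered}
\xi^T=-J\xi J^{-1},\qquad d^T=J(2m-d)J^{-1},\\
\zeta^+=p^-_\alpha+p^+_\beta-\tfrac12\beta,\qquad \zeta^-=p^+_\alpha+p^-_\beta-\tfrac12\beta=(\zeta^+)^T .
\end{gathered}
\end{equation}
Put $Q_j(u)=\varphi(u\pm\Theta_j)$. By (\ref{Q2}),
\begin{equation}\label{rec}
Q_j(u)=\varphi(u+\zeta_j^+)\,Q_{j+1}(u+h_j)\,\varphi(u+\zeta_j^-).
\end{equation}
Hence $Q_j(u)^T=Q_j(u)$ by induction. The $Q_j(u)^{\pm1}$ generate all bounded functions of $\Theta_j$, which gives the first of the relations
\begin{equation}\label{limj}
f(\Theta_j)^T=f^T(\Theta_j),\qquad e^{2\pi\I r\xi_j}f(\Theta_j)e^{-2\pi\I r\xi_j}\longrightarrow f(|\xi_j|)\ \text{ weakly as } r\to+\infty .
\end{equation}
The second follows from (\ref{lim}), because $\Omega_j$ commutes with $\xi_j$.

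\section{Characterization of quantum $R$ matrix}\label{sec:char}

\subsection{Main theorem}
Define
\[
\Sigma=\{\lambda\in\C\mid \im\theta_s-\eta<\im\lambda\le0\},\qquad
\Rc(\lambda)=\gamma(\lambda\pm\theta_s\pm\Theta_1).
\]
For $\lambda\in\Sigma$, the function $\gamma(\lambda\pm\theta_s\pm\theta)$ has no pole on $\theta\ge0$. By (\ref{asy}) its modulus is of order $e^{4\pi\theta\im\lambda}$ at infinity. So $\Rc(\lambda)$ is bounded and nonzero.

\begin{theorem}\label{th:main1}
Let $\eta>0$, $n\ge1$ and $s,t\in\{1,2\}$. Then
\[
\Int(\lambda)=\C\,\Rc(\lambda)\quad(\lambda\in\Sigma),\qquad\qquad \Int(\lambda)=0\quad(\lambda\notin\Sigma+\Lambda).
\]
For real $\lambda$ one has $\Rc(\lambda)\Rc(-\lambda)=1$ and
\begin{equation}\label{fac}
\Rc(\lambda)=Q_2(y_1)^{-1}\,\gamma(\lambda-\xi_1\pm\theta_s)\,\frac{\varphi(h_1-y_1-\lambda)}{\varphi(h_1-y_1+\lambda)}\,\gamma(\lambda+\xi_1\pm\theta_s)\,Q_2(y_1).
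\end{equation}
If moreover $b>0$, then $\Rc(\lambda)$ is unitary.
\end{theorem}

By (\ref{rec}), $Q_2$ is a product of $2n$ dilogarithms, so (\ref{fac}) contains $4n+6$ of them. The main step of the proof concerns the subalgebra of finite type.

\begin{proposition}\label{pr:comm}
A bounded operator satisfies (\ref{int}) for all $e_j,f_j,k_j$ with $1\le j\le n$ if and only if it equals $f(\Theta_1)$ for some $f\in L^\infty(\R_{>0})$.
\end{proposition}

\subsection{Proof of Proposition \ref{pr:comm}}
By Proposition \ref{pr:exp}, the condition on $A$ is that $A$ and $A^T$ commute with all $m_j$ and $U_j(\tau)$.

(i) \emph{Sufficiency.} The operator $f(\Theta_1)$ equals its transpose and commutes with the $m_j$. It is enough to show that $U_j(\tau)$ commutes with the functions of $\Theta_j$. Indeed, by (\ref{Th}) it then commutes with those of $\Theta_{j-1},\dots,\Theta_1$ in turn. For $j=n$ this is clear, as $\Omega_n^{-1}U_n(\tau)\Omega_n=e^{2\pi\I\tau d_n}$.

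Let $j<n$, and write $\xi,h,d$ for the variables of site $j+1$. Since $e^{2\pi\I\tau d_j}$ shifts $y_j$ by $\tau$, we have $\Omega_j^{-1}U_j(\tau)\Omega_j=N(y_j)e^{2\pi\I\tau d_j}$. Here $N(y)$, for real $y$, acts on the sites $j+1,\dots,n$. By (\ref{limj}) its transpose is
\[
N(y)^T=\Omega_{j+1}V(y+\tau)\,e^{2\pi\I\tau(d-h)}\,V(y)^{-1}\Omega_{j+1}^{-1},\qquad
V(y)=\gamma(y\pm\Theta^\circ_{j+1})\gamma(y+\xi)^{-1}.
\]
Put $D=\exp(\I\pi(\Theta^\circ_{j+1})^2)$. By (\ref{Q}),
\[
V(y)=\varphi(0)\,D\,\varphi(y-\xi)^{-1}\varphi(y+h)^{-1}g(y),\qquad g(y)=e^{\I\pi y^2-\I\pi(y+\xi)^2/2}.
\]
One has $g(y+\tau)e^{-2\pi\I\tau h}g(y)^{-1}=e^{-2\pi\I\tau(\xi+h)}$. Conjugation by this operator sends $(\xi,h)$ to $(\xi-\tau,h+\tau)$. So the dilogarithms cancel, leaving
\[
V(y+\tau)e^{-2\pi\I\tau h}V(y)^{-1}=De^{-2\pi\I\tau(\xi+h)}D^{-1}.
\]
Thus $N(y)$ does not depend on $y$. It follows that $\Omega_j^{-1}U_j(\tau)\Omega_j$ commutes with $\xi_j$ and $h_j$, hence with $\Theta_j^\circ$.

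(ii) \emph{Necessity.} Suppose that $A={\bf A}(\Theta_{j+1})$, where ${\bf A}(\theta)$ acts on the sites $1,\dots,j$. For $j=n$ this is no restriction, with $\theta=\theta_t$ as the only value. We show that $A$ has the same form with $j-1$ in place of $j$. After the step $j=1$ this proves the proposition.

We first claim that
\begin{equation}\label{AB}
{\bf A}(\theta)=\gamma(y_j\pm\theta)\,B\,\gamma(y_j\pm\theta)^{-1},
\end{equation}
where $B$ is independent of $\theta$ and commutes with $m_j$ and $d_j$. For $j=n$ this restates that $A$ commutes with $m_n$ and $U_n(\tau)$.

For $j<n$ put $x=\xi_{j+1}^T$. Applying (\ref{limj}) to $A^T$ and transposing, we get $e^{-2\pi\I rx}Ae^{2\pi\I rx}\to{\bf A}(|x|)$ weakly. This conjugation multiplies $U_j(\tau)$ by a scalar. Hence ${\bf A}(|x|)$ commutes with $U_j(\tau)$, as well as with $m_j$. Since $y_j-x$ commutes with $Y_j$, we may write
\[
U_j(\tau)=\gamma(y_j\pm x)e^{2\pi\I\tau Y_j}\gamma(y_j\pm x)^{-1}.
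\]
Regard $\gamma(y_j\pm x)^{-1}{\bf A}(|x|)\gamma(y_j\pm x)$ as an operator valued function of $(m_j,x)\in\R^2$. It is invariant under the translations by $(\tau,\tau)$. It is also even in $x$, hence invariant under the translations by $(\tau,-\tau)$. So it is constant almost everywhere, which proves (\ref{AB}) for almost all $\theta>0$.

Now apply the claim to $A^T$ and transpose the result. By (\ref{zeta}) we obtain
\[
{\bf A}(\theta)=J_j\,\gamma(\xi_j-m_j\pm\theta)\,B'\,\gamma(\xi_j-m_j\pm\theta)^{-1}J_j^{-1},
\]
where $B'$ also commutes with $m_j$ and $d_j$. Fix a value of $\theta$ for which both formulas hold. Then $BZ(m,\theta)=Z(m,\theta)B'$ for almost all $m$, and by strong continuity for all real $m$. Since $Z(0,\theta)=1$, we get $B=B'$. By (\ref{Z}) and Fuglede's theorem, $B$ commutes with $\Theta_j^\circ$. As $\Theta$ has simple spectrum, $B={\bf B}(\Theta_j^\circ)$ with ${\bf B}$ acting on the sites $1,\dots,j-1$. Therefore $A=\Omega_jB\Omega_j^{-1}={\bf B}(\Theta_j)$. \qed

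\subsection{Proof of Theorem \ref{th:main1}}

(i) \emph{Existence.} For real $\lambda$, formula (\ref{Z}) with $(m,\theta)=(-\lambda,\theta_s)$ gives
\begin{equation}\label{fac0}
\Rc(\lambda)=\gamma(\lambda-\xi_1\pm\theta_s)\;\Omega_1\frac{\varphi(h_1-\lambda)}{\varphi(h_1+\lambda)}\Omega_1^{-1}\;\gamma(\lambda+\xi_1\pm\theta_s).
\end{equation}
The three middle factors commute with $d_1-h_1$. By Proposition \ref{pr:exp}, (\ref{int}) holds for $e_0$. It holds for $f_0$ as well, since $\Rc(\lambda)^T=\Rc(\lambda)$. Proposition \ref{pr:comm} covers the other generators. For fixed $\nu$, both sides of (\ref{int}) are holomorphic in $\lambda$ inside $\Sigma$ and continuous up to the real axis. Hence $\Rc(\lambda)\in\Int(\lambda)$ for all $\lambda\in\Sigma$.

Substituting $\Omega_1=\varphi(0)^2e^{\I\pi(y_1^2+\Theta_2^2)}Q_2(y_1)^{-1}$ into (\ref{fac0}) gives (\ref{fac}). The inversion formula follows from (\ref{diff}). If $b>0$, then $\Omega_1$ is unitary and $\bar\theta_s=-\theta_s$, so $\Rc(\lambda)$ is unitary for real $\lambda$.

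(ii) \emph{Reduction to a periodic function.} Let $\lambda\in\C$ and $A\in\Int(\lambda)$. By Proposition \ref{pr:comm}, $A=f(\Theta_1)$. Put
\[
c=\frac{sb}{\sqrt2},\quad x=-\sqrt2\xi_1,\quad p=\frac{d_1-h_1}{\sqrt2},\quad l=-\sqrt2\lambda,\quad \phi(x)=f\Bigl(\frac{|x|}{\sqrt2}\Bigr).
\]
The condition $\lambda\in\Sigma$ means $0\le\im l<\re\eta_c$. By (\ref{dbl}), $A$ is a multiple of $\Rc(\lambda)$ exactly when
\[
\Psi(x)=\phi(x)\frac{\gamma_c(x+l)}{\gamma_c(x-l)}
\]
is constant.

The operator $e^{2\pi\I r\xi_1}$ preserves the Gaussians. Conjugation by it multiplies $\Delta_{\mu,\nu}(e_0)$ and $\Delta_{\nu,\mu}(e_0)$ by the same scalar. So by (\ref{limj}), the operator $\phi(x)$ satisfies (\ref{int}) for $e_0$ on Gaussians. Let $a\in\{c,c^{-1}\}$ and $g_a(x)=\phi(x)\cosh\pi a(x-l+\frac{\I a}2)$. By (\ref{gens}), the relation says that for each Gaussian $v$ the vector $g_av$ is in the domain of $e^{2\pi ap}$, with
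\begin{equation}\label{hardy}
e^{2\pi ap}(g_av)=\phi(x)\cosh\pi a(x+l-\tfrac{\I a}2)\,e^{2\pi ap}v .
\end{equation}
We may take $v$ entire and without zeros in the representation where $x$ is diagonal. Thus $g_a$ extends holomorphically to the strip $-\re a<\im x<0$, with locally square integrable boundary values. On this strip
\begin{equation}\label{Psi}
\Psi(x)=2g_a(x)\frac{\gamma_c(x+l)}{\gamma_c(x-l+\I a)}
\end{equation}
is meromorphic, and (\ref{hardy}) states that its boundary values obey $\Psi(x-\I a)=\Psi(x)$. We glue the translates of the strip by Morera's theorem, after clearing locally any poles of the gamma factors on the boundary. Doing this for both values of $a$ shows that $\Psi$ is meromorphic on $\C$, with the periods $\I c$ and $\I c^{-1}$.

If $b^2\in\Q$, write $c\Z+c^{-1}\Z=\omega\Z$ with $\omega>0$. Then $\sqrt2\Lambda=\I\omega^{-1}\Z$, so in this case we may and do assume $0\le\im l<\omega^{-1}$.

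(iii) \emph{Case $\im l<0$.} Here $b^2\notin\Q$, so $\Psi$ is constant or elliptic. By (\ref{asy}) it tends to zero along the real axis. The linear flow on a torus is recurrent, so in either case $\Psi=0$.

(iv) \emph{Case $\im l\ge0$.} Choose $a$ with $\re a\le\re a^{-1}$, so that $\re a\le\re\eta_c$. The poles of the gamma ratio in (\ref{Psi}) satisfy
\[
\im x\le-\im l-\re\eta_c\qquad\text{or}\qquad \im x\ge\im l+\re\eta_c-\re a .
\]
None lies in the open strip. On the real axis $\Psi$ is locally bounded by its definition. Hence $\Psi$ is entire, and it is constant if $b^2\notin\Q$.

If $b^2\in\Q$, apply (\ref{hardy}) to the translates of $v$ in $x$. The Hardy norm of $g_av$ is controlled by its two boundary values. So the $L^2$ norm of $g_a$ over the part $|\re x-r|\le1$ of the strip is $O(e^{\pi a|r|})$. By (\ref{asy}) and (\ref{Psi}), that of $\Psi$ is $O(e^{2\pi|r|\im l})$. Since $\omega\le a$ and $\im l<\omega^{-1}$, all nonconstant terms in the Laurent expansion of $\Psi$ in $e^{2\pi x/\omega}$ vanish. Thus $\Psi$ is again constant, and $\Int(\lambda)=\C\,\Rc(\lambda)$ on $\Sigma$.

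Finally suppose $\im l\ge\re\eta_c$. One of the zeros $-l+\I\eta_c+\I ka$ $(k\in\Z_{\ge0})$ of $\gamma_c(x+l)$ has $-\re a<\im x\le0$. The function $\Psi$ vanishes there. This follows from (\ref{Psi}) if the point is inside the strip, and from the boundedness of $\phi$ if it is real. So $\Psi=0$. \qed

\section{Reduction of 3 dimensional $R$}\label{sec:3DR}

\subsection{Spectral decomposition}
The modular 3D $R$ has the kernel \cite{BMS}, \cite[Section 5]{KOS}
\begin{equation}\label{ker}
\begin{split}
&\delta(\sigma_1+\sigma_2-\sigma_1'-\sigma_2')\,\delta(\sigma_2+\sigma_3-\sigma_2'-\sigma_3')\,
\frac{G(\sigma)}{G(\sigma')}\,e^{-\I\pi\sigma_1\sigma_3-\pi\eta(\sigma_1+\sigma_3-\sigma_2')}\\
&\qquad\times\int_\R e^{2\pi\I w(\sigma_2'-\I\eta)}\,
\frac{\varphi\bigl(w+\frac{\sigma_1'+\sigma_3'+\I\eta}2\bigr)\varphi\bigl(w-\frac{\sigma_1+\sigma_3-\I\eta}2\bigr)}{\varphi\bigl(w-\frac{\I\eta}2\pm\frac{\sigma_1-\sigma_3}2\bigr)}\,dw,
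\end{split}
\end{equation}
where $G(\sigma)=\prod_{k=1}^3\varphi(\sigma_k)^{1/2}$. We shall see that it defines a unitary operator. The boundary vectors of \cite{KOS} are $\chi^{(1)}=\chi_b$ and $\chi^{(2)}=\chi_{1/b}$, where
\[
\chi_b(\sigma)=\exp\Bigl(\frac18\int_{\R+\I0}\frac{e^{-2\I\sigma w}}{\sinh(wb)\cosh(w/b)}\frac{dw}w\Bigr).
\]
With $T=R_{\alpha_1,\beta_1,3}\cdots R_{\alpha_n,\beta_n,3}$, the operator in (\ref{kos}) is
\[
\hat S^{s,t}(\lambda)=e^{\pi\eta\sum\alpha_j}\,\langle\chi^{(s)}|e^{2\pi\I\lambda\sigma_3}T|\chi^{(t)}\rangle\,e^{-\pi\eta\sum\beta_j}.
\]

The boundary vectors are not square integrable, so we spell out the meaning of this formula. Let $\epsilon_0=\min(\im\theta_1,\im\theta_2)$. By (\ref{chi}), $e^{2\pi\I\lambda\sigma}\chi^{(t)}$ is in $L^2(\R)$ for $-\epsilon_0<\im\lambda<0$. For such $\lambda$ take $0<\epsilon<-\im\lambda$, and put $\delta=\frac\eta2+\epsilon$, $\delta'=\frac\eta2-\epsilon$ and $H=\sum h_j$. The delta functions in (\ref{ker}) conserve the $m_j$ and $\sigma_3-H$. Conjugation by $e^{2\pi\epsilon(\sigma_3-H)}$ therefore leaves the kernel of $T$ unchanged. For $v,v'\in\D$ it turns the matrix element into a pairing of square integrable vectors:
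\begin{equation}\label{Sdef}
\langle v'|P\hat S^{s,t}(\lambda)v\rangle=\bigl\langle e^{-2\pi\delta H}v'\otimes e^{2\pi\I(\lambda+\I\epsilon)\sigma}\chi^{(s)}\,\big|\,PT\,\big|\,e^{2\pi\delta'H}v\otimes e^{2\pi\epsilon\sigma}\chi^{(t)}\bigr\rangle .
\end{equation}
We take (\ref{Sdef}) as the definition.

\begin{theorem}\label{th:main2}
For $\eta>0$ and $-\epsilon_0<\im\lambda<0$,
\[
P\hat S^{s,t}(\lambda)=2\gamma(-2\lambda-\I\eta)\,\gamma(\lambda\pm\theta_s\pm\Theta_1).
\]
Hence $P\hat S^{s,t}(\lambda)$ is bounded, continues analytically to $\Sigma\setminus\{0\}$, and spans $\Int(\lambda)$ there.
\end{theorem}

The last sentence follows from the formula and Theorem \ref{th:main1}, because the scalar factor is finite and nonzero on $\Sigma\setminus\{0\}$. It remains to prove the formula.

\subsection{Factorization of 3D $R$}
Regard the spaces $1,2$ as a site, with flip $P$, and put $u=\frac12\sigma_3-p_3^+$. Factorizations of the modular 3D $R$ into dilogarithms are known \cite{IKSTY}. We derive the one we need directly from (\ref{ker}).

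\begin{proposition}\label{pr:R}
The kernel (\ref{ker}) defines the unitary operator
\[
R=\Phi^{-1}Pe^{4\pi\I hp_3^+}\Phi,\qquad \Phi=\varphi(\zeta^+-h+u).
\]
\end{proposition}

\begin{proof}
Write $\sigma_1=x+k$, $\sigma_2=\ell-x$, $\sigma_3=x-k$. Both operators preserve $k$ and $\ell$, so we fix these and work in $L^2(\R_x)$ with $p=\frac1{2\pi\I}\partial_x$. Let $I_0$ and $I_1$ be the reflections $x\mapsto-x$ and $x\mapsto\ell-k-x$.

Substitute $w\mapsto w+\frac{\I\eta}2$ in (\ref{ker}) and use (\ref{fou2}). The kernel of $G^{-1}RG$ becomes
\[
\varphi(0)^2e^{\I\pi(k^2-x^2+x'^2)}\int_{\R-\I0}\hat\varphi^-(x-w)\,\frac{e^{\I\pi w^2+2\pi\I\ell w}}{\varphi(w\pm k)}\,\hat\varphi^+(-w-x')\,dw .
\]
Testing against $\W$ and using (\ref{fou}), we obtain
\[
G^{-1}RG=\varphi(0)^2e^{\I\pi k^2}\varphi(-p-x)^{-1}\frac{e^{2\pi\I\ell x}}{\varphi(x\pm k)}\,\varphi(p)\,e^{\I\pi x^2}I_0 .
\]
The relations $\varphi(z)\varphi(-z)=\varphi(0)^2e^{\I\pi z^2}$ and $e^{\I\pi p^2}e^{\I\pi x^2}=e^{\I\pi(p+x)^2}e^{\I\pi p^2}$ now give
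\begin{equation}\label{R1}
\varphi(p+x)^{-1}G^{-1}RG\,\varphi(p+x)
=\varphi(0)^2\frac{e^{\I\pi(k^2+p^2)-2\pi\I\ell p}}{\varphi(-p\pm k)}I_0=\varphi(-p-k)^{-1}I_1\,\varphi(-p-k).
\end{equation}

On the other hand, (\ref{zeta}) gives $G^{-1}\Phi G=\varphi(\sigma_3)^{-1}Y$ with
\[
Y=\varphi(\ell-x)^{-1}\varphi(-p-k)\varphi(\ell-x)\varphi(x-k).
\]
Also $G^{-1}Pe^{4\pi\I hp_3^+}G=\varphi(\sigma_3)^{-1}I_1\varphi(\sigma_3)$. So the assertion is that $G^{-1}RG=Y^{-1}I_1Y$. Two applications of (\ref{pent}) give
\[
Y=\varphi(\ell-k-x-p)\varphi(p+x)\cdot\varphi(-p-k)\varphi(p+x)^{-1}.
\]
The first two factors commute and are exchanged by $I_1$, so they cancel in $Y^{-1}I_1Y$. What remains agrees with (\ref{R1}).
\end{proof}

\subsection{Boundary vectors}
For $F(u)=\int\hat F(k)e^{2\pi\I ku}dk$ in $L^2(\R)$ and $\iota=\pm1$, put
\[
(\G_\iota F)(\sigma)=\varphi(\sigma)^{-\iota/2}\int_\R\hat F(k)e^{\I\pi k\sigma-\iota\I\pi k^2/2}dk .
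\]
Each $\G_\iota$ is a multiple of a unitary, and $\langle\G_{-1}F'|\G_1F\rangle=2\int F'F\,du$. Under $\G_1$, the operators $\frac12\sigma-p^+$ and $2p^+$ become $u$ and $\frac1{2\pi\I}\partial_u$. We identify space $3$ with $L^2(\R_u)$ through $\G_1$.

\begin{lemma}\label{le:bv}
For $-\epsilon_0<\im\lambda'<0$ and $\iota=\pm1$,
\[
e^{2\pi\I\lambda'\sigma}\chi^{(t)}=\G_\iota\Bigl[e^{2\pi\I\iota\lambda'^2+4\pi\I\lambda'u}\,\varphi\bigl(u+\iota(\lambda'-\tfrac{\I\eta}2)\pm\theta_t\bigr)^{-\iota}\Bigr].
\]
\end{lemma}

\begin{proof}
Let $c=tb/\sqrt2$, and note that $\I\eta_c-\I\eta/\sqrt2=\sqrt2\theta_{3-t}$. By (\ref{dbl}) the last factor is $\varphi_c(\sqrt2(u+\iota\lambda'-\iota\I\eta/2))^{-\iota}$. Expand it by (\ref{fou}) along the line on which $k=\sqrt2r+2\lambda'$ is real. The integrand decays exponentially there. Applying $\G_\iota$ and then (\ref{fou2}) gives
\[
\varphi(\sigma)^{-\iota/2}e^{2\pi\I\lambda'\sigma}\int\hat\varphi_c^{-\iota}(r)\,e^{-\iota\I\pi r^2+\sqrt2\pi r(\iota\eta+\I\sigma)}dr
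=\varphi(\sigma)^{-\iota/2}e^{2\pi\I\lambda'\sigma}\varphi_c\Bigl(\frac{\sigma+2\iota\theta_{3-t}}{\sqrt2}\Bigr)^{\iota}.
\]
Now use (\ref{chi}).
\end{proof}

\subsection{Proof of Theorem \ref{th:main2}}

(i) \emph{One layer.} Let $v,v'\in M\otimes M$, and let $F$ be bounded with $e^{4\pi\epsilon u}F\in L^2(\R)$. We claim that the bounded operator $\langle e^{-2\pi\delta h}v'|PR|e^{2\pi\delta'h}v\rangle$ on space $3$ sends $e^{4\pi\epsilon u}F(u)$ to
\begin{equation}\label{layer}
e^{4\pi\epsilon u}\bigl\langle v'\big|\varphi(u-\I\delta+\zeta^-)^{-1}F(u+h)\,\varphi(u-\I\delta+\zeta^+)^{-1}v\bigr\rangle .
\end{equation}
By (\ref{zeta}), $P(\zeta^+-h)P=\zeta^-$. So Proposition \ref{pr:R} reads
\[
PR=\varphi(u+\zeta^-)^{-1}e^{4\pi\I hp_3^+}\varphi(X),\qquad X=\zeta^+-h+u,
\]
and the middle factor is the substitution $u\mapsto u+h$. Bounded holomorphic functions are multipliers of the Hardy space of a strip. Since $\{X,h\}=1$ and $\{\zeta^-,h\}=-1$, this gives
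\begin{equation}\label{mult}
\begin{split}
\varphi(X)e^{2\pi\delta'h}&\subset e^{2\pi\delta'h}\varphi(X+\I\delta'),\\
\varphi(u+\zeta^-)^{-1}e^{2\pi\delta h}&\subset e^{2\pi\delta h}\varphi(u-\I\delta+\zeta^-)^{-1}.
\end{split}
\end{equation}
The vector $v$ is a Schwartz function in every gauge. So for fixed $u$ we may use (\ref{fou}), with $\hat\varphi^\pm(r+\I0)$ read as distributions:
\begin{align*}
\varphi(X+\I\delta')v&=\int\hat\varphi^+(r)\,e^{\I\pi r^2-2\pi\delta'r}e^{2\pi\I r(u-h)}e^{2\pi\I r\zeta^+}v\,dr\\
&=\int\hat\varphi^-(r)\,e^{2\pi\I r(u-h-\I\delta)}e^{2\pi\I r\zeta^+}v\,dr .
\end{align*}
The second equality uses (\ref{fou2}) and $\delta+\delta'=\eta$. The substitution $u\mapsto u+h$ turns the last integral into $\varphi(u-\I\delta+\zeta^+)^{-1}v$. As $\delta'+2\epsilon=\delta$, we obtain
\[
e^{4\pi\I hp_3^+}\varphi(X)\bigl(e^{2\pi\delta'h}v\otimes e^{4\pi\epsilon u}F\bigr)
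=e^{4\pi\epsilon u}e^{2\pi\delta h}F(u+h)\varphi(u-\I\delta+\zeta^+)^{-1}v .
\]
The left side is square integrable, so the second line of (\ref{mult}) applies for almost every $u$. This proves (\ref{layer}).

(ii) \emph{All layers.} We may assume that $v,v'\in\D$ are products over the sites. By Lemma \ref{le:bv}, the ket $e^{2\pi\epsilon\sigma}\chi^{(t)}$ is the function $e^{-2\pi\I\epsilon^2+4\pi\epsilon u}Q_{n+1}(u-\I\delta)^{-1}$. Since $\theta_1+\theta_2=\I\eta/2$, we have $\delta+\im\theta_t<\eta$. So the inverse of (\ref{rec}) continues to $-\delta\le\im u\le0$ as an identity of uniformly bounded operators. Applying (\ref{layer}) for $j=n,\dots,1$ therefore produces
\[
e^{-2\pi\I\epsilon^2+4\pi\epsilon u}\langle v'|Q_1(u-\I\delta)^{-1}v\rangle .
\]

(iii) \emph{The remaining integral.} Pair this with the bra of (\ref{Sdef}), using Lemma \ref{le:bv} with $\iota=-1$ and $\lambda'=\lambda+\I\epsilon$. With $x=u-\I\epsilon$, the result is $\langle v'|f(\Theta_1)v\rangle$, where
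\[
f(\theta)=2e^{-2\pi\I\lambda^2}\int_{\R-\I\epsilon}e^{4\pi\I\lambda x}\,\frac{\varphi(x-\lambda+\frac{\I\eta}2\pm\theta_s)}{\varphi(x-\frac{\I\eta}2\pm\theta)}\,dx .
\]
The integral may be exchanged with the functional calculus, because the reciprocal of the denominator is bounded uniformly in $\theta$ and the rest is integrable. In terms of $\psi$,
\[
f(\theta)=2e^{\I\pi(\theta_s^2-\theta^2-\lambda^2-\I\eta\lambda)}\int_{\R-\I\epsilon}\psi(\tfrac{\I\eta}2\pm\theta+x)\,\psi(\lambda+\tfrac{\I\eta}2\pm\theta_s-x)\,e^{2\pi\I(\lambda+\I\eta)x}dx .
\]
This is an instance of (\ref{45}). The exponential prefactors cancel, leaving
\[
f(\theta)=\frac{2\psi(\lambda+\I\eta\pm\theta_s\pm\theta)}{\psi(2\lambda+2\I\eta)}=2\gamma(-2\lambda-\I\eta)\,\gamma(\lambda\pm\theta_s\pm\theta).
\]
The theorem is proved. \qed

\appendix
\section{Properties of $\varphi(z)$}\label{app}

For $\re c>0$ put $\eta_c=\frac12(c+c^{-1})$ and
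\begin{gather*}
\varphi_c(z)=\exp\Bigl(\frac14\int_{\R+\I0}\frac{e^{-2\I zw}}{\sinh(wc)\sinh(w/c)}\frac{dw}w\Bigr),\\
\gamma_c(z)=\frac{\varphi_c(0)e^{\I\pi z^2/2}}{\varphi_c(z)},\qquad \psi_c(z)=\gamma_c(z-\I\eta_c).
\end{gather*}
The subscript is dropped when $c=b$. The facts below, up to (\ref{45}), are standard \cite{FKV,Vo}.

The function $\gamma_c=\gamma_{1/c}$ is meromorphic. Its zeros are the points of $\I\eta_c+\I c\Z_{\ge0}+\I c^{-1}\Z_{\ge0}$ and its poles are their negatives. Near the origin, $\psi_c(z)\sim\I/(2\pi z)$. For $a=c^{\pm1}$,
\begin{equation}\label{diff}
\gamma_c(z)\gamma_c(-z)=1,\qquad \gamma_c(z+\tfrac{\I a}2)=2\cosh(\pi az)\,\gamma_c(z-\tfrac{\I a}2).
\end{equation}
Uniformly in horizontal strips, $\varphi_c(z)\to1$ as $\re z\to-\infty$. Consequently
\begin{equation}\label{asy}
|\gamma_c(z)|\asymp e^{\pi|\re z|\,\im z}\qquad(|\re z|\to\infty).
\end{equation}
In particular $\gamma_c(x)$ is bounded and bounded away from zero on $\R$. So are $\gamma(x\pm\theta)$ and $\varphi(x\pm\theta)$ when $|\im\theta|<\eta$. For $0<\delta<\eta$, the function $\varphi$ is bounded on $0\le\im z\le\delta$, and $1/\varphi$ is bounded on $-\delta\le\im z\le0$. Since $\eta>0$, we have $\overline{\varphi(z)}\varphi(\bar z)=\overline{\gamma(z)}\gamma(\bar z)=1$.

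The pentagon identity, for linear forms with $\{x,p\}=1$, is
\begin{equation}\label{pent}
\varphi(p)\varphi(x)=\varphi(x)\varphi(p+x)\varphi(p).
\end{equation}
For $\iota=\pm1$ one has the Fourier representation
\begin{equation}\label{fou}
\varphi_c(z)^{\iota}=\int\hat\varphi^{\iota}_c(r)e^{2\pi\I rz}dr,\qquad
\hat\varphi_c^{\iota}(r)=\psi_c(r)e^{\iota(\pi\eta_cr-\I\pi r^2/2)},
\end{equation}
where the contour follows $\R$ and passes above $0$. It converges absolutely for $0<\iota\im z<\re\eta_c$, and holds in the sense of distributions for real $z$. We abbreviate $\hat\varphi^{\pm1}_c$ to $\hat\varphi^\pm_c$. From the definitions,
\begin{equation}\label{fou2}
e^{\I\pi r^2}\hat\varphi^+_c(r)=e^{2\pi\eta_cr}\hat\varphi_c^-(r)=\varphi_c(0)^{-1}e^{\I\pi\eta_c^2/2}\varphi_c(\I\eta_c-r).
\end{equation}
The integral analog of the Gauss summation \cite[Section 5]{Vo} reads, with $a_0=a_1+a_2+a_3+a_4$,
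\begin{equation}\label{45}
\int\psi(a_1+x)\psi(a_2+x)\psi(a_3-x)\psi(a_4-x)e^{\I\pi a_0x}dx
=\frac{e^{\I\pi(a_3a_4-a_1a_2)}}{\psi(a_0)}\prod_{j=1}^2\prod_{k=3}^4\psi(a_j+a_k).
\end{equation}
Here $\im a_0<2\eta$, and the contour is a horizontal line on which the four arguments on the left have positive imaginary part.

Finally let $c=tb/\sqrt2$ with $t\in\{1,2\}$. Adding the defining integrals and rescaling $w$ gives
\begin{gather}
\varphi(x\pm\theta_t)=\varphi_c(\sqrt2x),\qquad \gamma(x\pm\theta_t)=\gamma_c(\sqrt2x),\label{dbl}\\
\varphi(\sigma)^{\iota/2}\chi^{(t)}(\sigma)=\varphi_c\Bigl(\frac{\sigma+2\iota\theta_{3-t}}{\sqrt2}\Bigr)^{\iota}\qquad(\iota=\pm1).\label{chi}
\end{gather}

\end{document}
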